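\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}
\usepackage[letterpaper,margin=1.3in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\I}{\mathcal{I}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\newcommand{\oB}{\overline{B}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\im}{Im}

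\title[A purely $C^1_H$-unrectifiable area minimizer]{A purely unrectifiable area minimizer with algebraic boundary in a Carnot group of step 2}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}

\begin{abstract}
For every $k\geq 2$ we construct a Carnot group of step 2 and an algebraic horizontal $(k-1)$-sphere for which the Plateau problem has exactly one solution. This solution is a bi-Lipschitz $k$-ball that meets every $C^1$ horizontal $k$-dimensional surface in a set of measure zero. The sphere bounds no $C^1_H$-rectifiable current at all. Thus Lipschitz and $C^1_H$ rectifiability differ already in step 2 once $k\geq2$, and area minimizers in Carnot groups need not have a single regular point. The proof shows that, for surfaces of dimension at least two, every polynomial Pfaffian system can be reproduced in a group of step 2.
\end{abstract}

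\maketitle

\section{Introduction}

A subset of a metric space is {\em $k$-rectifiable} if $\Hk$-almost all of it lies in countably many Lipschitz images of subsets of $\R^k$. In Euclidean space this notion is tied to smooth geometry in two ways. First, the Lipschitz images can be replaced by $C^1$ submanifolds \cite[3.2.29]{Fed69}. Second, a rectifiable current that minimizes area among integral currents with the same boundary is an analytic submanifold away from the boundary and a closed set of codimension two \cite{Alm00}.

In a Carnot group, Lipschitz images of $\R^k$ are {\em horizontal}, meaning that they are tangent to the distribution defined by the first layer of the Lie algebra \cite{Pan89}. Their smooth counterparts are the horizontal maps of class $C^1$, called $C^1_H$ maps. One would like to know how much of the Euclidean picture survives. Is a rectifiable set covered by $C^1_H$ surfaces? If not, is this at least true of the rectifiable sets that solve the Plateau problem?

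Much is known about the first question when $k=1$. Horizontal curves admit $C^1_H$ Lusin approximations in all groups of step 2 \cite{LS16}, and more generally in pliable groups \cite{JS17}, but not in the Engel group \cite{Spe16}. Speight and Zimmerman \cite{SZ26a} recently found a Lipschitz curve that is {\em purely $C^1_H$ 1-unrectifiable} in the Cartan group $\F$, the free Carnot group of step 3 and rank 2. They later extended this to all free groups of step at least 3 \cite{SZ26b}. These examples need step at least 3, and they do not solve a variational problem.

The known results on the second question point towards regularity. Sub-Riemannian geodesics need not be smooth \cite{CJM25}, or even $C^1$ \cite{WZ26}. However, in a Carnot group they are analytic on an open dense set of times \cite{Sus14}, and differentiable outside a set of dimension less than one \cite{LL26}. For Legendrian surfaces in the Heisenberg group $\mathbb{H}^2$, Schoen and Wolfson \cite{SW01} showed that minimizing maps have only isolated singularities. Orriols \cite{Orr24} proved an $\varepsilon$-regularity theorem for Legendrian area-minimizing currents in every $\mathbb{H}^n$, and deduced that they are analytic on a dense open subset of their support.

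In this paper we show that both questions have a negative answer for every $k\geq 2$, already in step 2 and for algebraic boundary data. Throughout, $B$ is the open unit ball of $\R^k$. A {\em filling} of a horizontal cycle is a horizontal normal current having that cycle as its boundary (Definition~\ref{d-filling}). Lipschitz discs and integral currents with the given boundary are fillings.

\begin{theorem}\label{t-main}
Let $k\geq 2$. There are a Carnot group $\G$ of step 2 and a bi-Lipschitz embedding $\Phi\colon\oB\to\G$ such that, with $S=\Phi_\#\cur{B}$, the following hold.
\begin{enumerate}
\item The restriction $\Phi|_{\partial B}$ is a smooth embedding given by polynomials.
\item The set $\Phi(\oB)$ is purely $C^1_H$ $k$-unrectifiable.
\item Every filling $T\neq S$ of $\partial S$ satisfies $\M(T)>\M(S)$.
\item There is a closed, purely $C^1_H$ $k$-unrectifiable set $Z\subset\G$ such that $\|T\|(Z)\geq\M(S)$ for every filling $T$ of $\partial S$. In particular, no filling of $\partial S$ is carried by countably many $C^1_H$ images of open subsets of $\R^k$.
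\end{enumerate}
\end{theorem}

The minimizer $S$ has multiplicity one and a tangent plane at almost every point, but its support is not a $C^1$ submanifold near any point. Hence no $\varepsilon$-regularity or dense regularity theorem is valid in all Carnot groups of step 2. Part (4) shows that currents built from $C^1_H$ surfaces are not sufficient for the Plateau problem: when $k=2$, a closed horizontal curve parametrized by trigonometric polynomials bounds a Lipschitz disc but bounds no such current. The theorem holds for every choice of inner product on the first layer. In this respect $S$ resembles Montgomery's abnormal geodesics \cite{Mon94}.

Theorem~\ref{t-main} comes from a more general statement. A finite dimensional family of algebraic boundaries in a single group produces minimizers with {\em every} Lipschitz profile. The word ``normalized'' below is a bound on size, and it can always be arranged by a dilation (Section~\ref{s-cartan}).

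\begin{theorem}\label{t-universal}
Let $k\geq 2$. There are a Carnot group $\G$ of step 2, an integer $N$, and a linear map $\ell\colon\G\to\R^5$ with the following property. For every normalized Lipschitz curve $\gamma\colon[0,1]\to\F$ there is a bi-Lipschitz embedding $\Phi\colon\oB\to\G$ such that
\begin{enumerate}
\item $\Phi|_{\partial B}$ is a smooth embedding given by polynomials of degree at most $N$,
\item $\Phi_\#\cur{B}$ is the unique filling of its boundary with least mass,
\item $\ell(\Phi(x))=|x|^2(1-|x|^2)\,\gamma\big(x_1^2/|x|^2\big)$ for all $x\in\oB\setminus\{0\}$.
\end{enumerate}
\end{theorem}

Since $(\varphi,0,0,0,0)$ is horizontal in $\F$ for any Lipschitz function $\varphi$, a coordinate of a minimizer can be exactly as irregular as any prescribed Lipschitz function of one variable.

The reason that step 2 suffices is the next theorem, which may be useful for other problems about horizontal surfaces. A {\em polynomial Pfaffian system} is a finite family $\I$ of 1-forms on $\R^n$ with polynomial coefficients. A Lipschitz map $f$ is a {\em solution} if $f^*\beta=0$ almost everywhere for all $\beta\in\I$. A current $R$ is {\em tangent to $\I$} if $R\res\beta=0$ for all $\beta\in\I$.

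\begin{theorem}\label{t-reduction}
Let $\I$ be a polynomial Pfaffian system on $\R^n$, $n\geq2$. There are a Carnot group $\G$ of step 2, with projection $p\colon\G\to V$ onto its first layer, and a polynomial embedding $\iota\colon\R^n\to V$ with a linear left inverse. Let $w\colon\G\to\R^n$ be $p$ followed by this left inverse, and let $X=p^{-1}(\iota(\R^n))$. Then the following hold for every $k\geq2$.
\begin{enumerate}
\item If $f\colon\oB\to\R^n$ is a Lipschitz solution of $\I$, there is a Lipschitz map $\Phi\colon\oB\to\G$ with $p\circ\Phi=\iota\circ f$. If $f|_{\partial B}$ is polynomial, then so is $\Phi|_{\partial B}$, with degree bounded in terms of $\I$ and the degree of $f|_{\partial B}$.
\item If $T$ is a normal $k$-current in $\G$ such that $T$ and $\partial T$ are horizontal, then $R=w_\#(T\res X)$ is a normal current tangent to $\I$, and $\partial R=w_\#((\partial T)\res X)$.
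\end{enumerate}
\end{theorem}

We briefly explain the proofs. For Theorem~\ref{t-reduction} we make each monomial of bounded degree a new horizontal coordinate, as in the Veronese embedding. The system then becomes a family of 2-forms with constant coefficients, and such a family is the same thing as a group of step 2. Further constant 2-forms prevent a current of dimension at least two from leaving the Veronese variety (Proposition~\ref{p-veronese}).

It then remains to find a Pfaffian system whose algebraic boundary data force an irregular solution. We store the curve $\gamma$ in eleven real numbers $a_m$, which the functions $\sin(a_me^{\tau^2})$ read out as $\tau\to\infty$ (Lemma~\ref{l-code}). Hiding an infinite sequence in the frequency of a rapidly oscillating function is a known device from the theory of universal differential equations \cite{Bos86,BP20}. In our system the numbers $a_m$ are prescribed on the boundary sphere, and $\tau$ runs to infinity along each radius of $B$. A further unknown is constant along radii, but it is invisible on the boundary. An inequality built into the system compares this unknown with the stored data and leaves it only one possible value (Proposition~\ref{p-forced}). The curve of Speight and Zimmerman is used only at the last step, to obtain pure unrectifiability.

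The group $\G$ has very large dimension, which we have not tried to reduce. We do not know whether a purely $C^1_H$-unrectifiable minimizer can occur in a Carnot group whose horizontal $(k-1)$-cycles all satisfy a Euclidean isoperimetric inequality.

The paper is arranged as follows. Section~\ref{s-prelim} recalls what we need about Carnot groups and currents. Section~\ref{s-reduction} proves Theorem~\ref{t-reduction}. Section~\ref{s-system} constructs the Pfaffian system and determines its tangent currents. Section~\ref{s-final} deduces Theorems~\ref{t-universal} and~\ref{t-main}.

\section{Preliminaries}\label{s-prelim}

From now on $k\geq 2$ is fixed.

\subsection{Carnot groups of step 2}\label{s-steptwo}

Let $V$ be a finite dimensional real vector space and let $\Omega\subset\Lambda^2V^*$ be a nonzero subspace. Define $[v,v']\in\Omega^*$ by $[v,v'](\omega)=\omega(v,v')$. These brackets span $\Omega^*$, so $\G=V\times\Omega^*$ with the product
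\[
(v,z)*(v',z')=\big(v+v',\,z+z'+\tfrac12[v,v']\big)
\]
is a Carnot group of step 2. Write $p(v,z)=v$ and $z_\omega=z(\omega)$. The horizontal distribution is the common kernel of the forms
\begin{equation}\label{e-contact}
\vartheta_\omega=dz_\omega-\tfrac12\omega(v,dv),\qquad\text{which satisfy}\qquad d\vartheta_\omega=-p^*\omega\quad(\omega\in\Omega).
\end{equation}

Fix any inner product on $V$. It defines the Carnot-Carath\'eodory metric $d_c$. Lipschitz maps into $\G$ and Hausdorff measures of subsets of $\G$ refer to $d_c$. We also fix a left invariant Riemannian metric that extends the inner product and makes the two layers orthogonal. Its distance is at most $d_c$. For this metric $p$ is 1-Lipschitz and preserves the lengths of horizontal vectors.

\begin{definition}
A map $\Gamma\colon U\to\G$ on an open set $U\subset\R^k$ is $C^1_H$ if it is $C^1$ and $\Gamma^*\vartheta_\omega=0$ for all $\omega\in\Omega$. A set $E\subset\G$ is {\em purely $C^1_H$ $k$-unrectifiable} if $\Hk(E\cap\Gamma(U))=0$ for every such map.
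\end{definition}

A $C^1_H$ map is locally Lipschitz, and its metric differential is at most $e\mapsto|D\Gamma\,e|$. Kirchheim's area formula \cite[Theorem~7]{Kir94} therefore gives
\begin{equation}\label{e-area}
\Hk(\Gamma(A))=0\quad\text{if $A$ is Borel and $\operatorname{rank}D\Gamma<k$ almost everywhere on $A$.}
\end{equation}

\subsection{The Cartan group}\label{s-cartan}

In the coordinates $\lambda=(\lambda_1,\dots,\lambda_5)$ of \cite{SZ26a}, the horizontal distribution of $\F=\R^5$ is the common kernel of
\begin{equation}\label{e-cartan}
d\lambda_3+\lambda_1\,d\lambda_2,\qquad d\lambda_4-\tfrac12\lambda_1^2\,d\lambda_2,\qquad d\lambda_5-\lambda_1\lambda_2\,d\lambda_2.
\end{equation}
A Lipschitz curve $\gamma\colon[0,1]\to\F$ is horizontal and is Lipschitz for the Euclidean metric. We call it {\em normalized} if $|\gamma|\leq\frac12$ and its Euclidean Lipschitz constant is at most $\frac12$. This can be arranged by a dilation $\lambda\mapsto(\varepsilon\lambda_1,\varepsilon\lambda_2,\varepsilon^2\lambda_3,\varepsilon^3\lambda_4,\varepsilon^3\lambda_5)$.

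\begin{theorem}[Speight and Zimmerman {\cite[Theorem~1.2]{SZ26a}}]\label{t-SZ}
There is a Lipschitz curve $\gamma\colon[0,1]\to\F$ that agrees with each horizontal $C^1$ curve $[0,1]\to\F$ only on a set of parameters of Lebesgue measure zero.
\end{theorem}

Dilations preserve horizontal $C^1$ curves, so we may take this curve to be normalized. The conclusion also applies to horizontal $C^1$ curves defined on compact subintervals. Indeed, such a curve extends to $[0,1]$: extend its first two coordinates and integrate \eqref{e-cartan}.

\subsection{Normal currents}

We use the notation of \cite{Fed69} for currents in $\R^n$, or in $\G$ with its Riemannian metric. A current $T$ is {\em normal} if $\M(T)+\M(\partial T)<\infty$. We do not assume compact support. Write $T=\vec T\,\|T\|$. Given a form $\sigma$ and a Borel set $A$ on which it is defined, we say that $T$ {\em annihilates $\sigma$ on $A$} if $\vec T\res\sigma=0$ at $\|T\|$-almost every point of $A$.

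\begin{definition}\label{d-filling}
A current of finite mass in $\G$ is {\em horizontal} if it annihilates every $\vartheta_\omega$. A {\em filling} of a horizontal $(k-1)$-cycle $\Sigma$ is a horizontal normal $k$-current $T$ with $\partial T=\Sigma$.
\end{definition}

Normal and integral currents in the sense of Ambrosio and Kirchheim \cite{AK00} for the metric $d_c$ are horizontal \cite{Wil12}, so they are among our competitors.

We will use three standard facts about a normal $k$-current $T$.
\begin{enumerate}
\item[(F1)] The ambient metric is complete, so there are compactly supported cutoff functions $\chi_j$, with values in $[0,1]$, such that $\chi_j\to1$ and $\sup|d\chi_j|\to0$. Hence Stokes type identities between currents of finite mass extend from compactly supported test forms to bounded smooth test forms with bounded differential.
\item[(F2)] The measure $\|T\|$ vanishes on $\Hk$-null sets \cite[4.1.21]{Fed69}.
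\item[(F3)] Suppose $f$ is a Lipschitz map on $\oB$ and $x$ is a linear map with $x\circ f=\mathrm{id}$. Then $T\res A=f_\#x_\#(T\res A)$ for every Borel set $A\subset f(\oB)$. This holds because $T\res A$ is a flat chain and $f\circ x$ is the identity on its support \cite[4.1.15, 4.1.17]{Fed69}.
\end{enumerate}

Let $O$ be open and let $\sigma$ be either the constant $1$ or a closed 1-form. We call a Borel set $A$ {\em $\sigma$-saturated in $O$} if
\begin{equation}\label{e-saturated}
(T\res A)\big(d(\sigma\wedge\psi)\big)=\big((\partial T)\res A\big)(\sigma\wedge\psi)
\end{equation}
for all smooth forms $\psi$ of the appropriate degree with compact support in $O$. The set $O$ itself is always $\sigma$-saturated in $O$.

\begin{lemma}\label{l-basic}
Let $T$ be a normal $k$-current, let $O$ be open, and let $h\colon O\to\R^m$ be smooth.
\begin{enumerate}
\item If $T$ and $\partial T$ annihilate a smooth 1-form $\beta$ on $O$, then $T$ annihilates $d\beta$ on $O$.
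\item $T$ annihilates each $dh_i$ on $\{h=0\}$.
\item If $A\subset O$ is $\sigma$-saturated in $O$ and $T$ annihilates each $dh_i\wedge\sigma$ on $A$, then $A\cap\{h=0\}$ is $\sigma$-saturated in $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $T(d\beta\wedge\psi)=\partial T(\beta\wedge\psi)+T(\beta\wedge d\psi)$.

For (2) we may assume $m=1$. The functions $b_j(s)=\int_0^se^{-jr^2}\,dr$ tend to zero uniformly, so
\[
T\big(e^{-jh^2}dh\wedge\psi\big)=\partial T\big(b_j(h)\psi\big)-T\big(b_j(h)\,d\psi\big)\longrightarrow0.
\]
The left side tends to $(T\res\{h=0\})(dh\wedge\psi)$ by dominated convergence.

For (3), replace $\psi$ by $e^{-j|h|^2}\psi$ in \eqref{e-saturated}. The terms containing $dh_i$ vanish, which leaves
\[
(T\res A)\big(e^{-j|h|^2}d(\sigma\wedge\psi)\big)=\big((\partial T)\res A\big)\big(e^{-j|h|^2}\sigma\wedge\psi\big).
\]
Now let $j\to\infty$.
\end{proof}

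\section{Pfaffian Systems in Groups of Step 2}\label{s-reduction}

In this section we prove Theorem~\ref{t-reduction}. Let $u_1,\dots,u_n$ be the coordinates of $\R^n$. Fix $d\geq2$ so that all coefficients of the forms in $\I$ have degree less than $d$.

\begin{construction}\label{c-group}
Let $V$ be the dual of the space of polynomials on $\R^n$ of degree at most $d$ that vanish at the origin. Let $\iota\colon\R^n\to V$ be the evaluation map. Each polynomial $P$ of degree at most $d$ defines an affine function on $V$,
\[
[P](v)=P(0)+v(P-P(0)),\qquad\text{with}\qquad[P]\circ\iota=P.
\]
In particular $([u_1],\dots,[u_n])$ is a linear left inverse of $\iota$.

To a 1-form $\sigma=\sum_is_i\,du_i$ whose coefficients are polynomials of degree at most $d$ we associate the constant 2-form
\[
\widehat\sigma=\sum_id[s_i]\wedge d[u_i]\in\Lambda^2V^*,\qquad\text{with}\qquad\iota^*\widehat\sigma=d\sigma.
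\]
Let $\Omega$ be the span of the forms $\widehat\sigma$, where $\sigma$ is one of
\begin{equation}\label{e-generators}
dP\quad(\deg P\leq d+1),\qquad\beta\quad(\beta\in\I),\qquad u_l\beta\quad(\beta\in\I,\ 1\leq l\leq n).
\end{equation}
Taking $P=u_1^2u_2$ shows that $\Omega\neq0$. Let $\G=V\times\Omega^*$ be the group of Section~\ref{s-steptwo}.
\end{construction}

We regard $[P]$ and $\widehat\sigma$ as defined on $\G$ by composing with $p$. Then $w=(w_1,\dots,w_n)$ with $w_i=[u_i]$. Set $h_P=[P]-P\circ w$. The set $X=p^{-1}(\iota(\R^n))$ is the common zero set of the functions $h_P$.

\subsection{Lifting solutions}

\begin{proof}[Proof of Theorem~\ref{t-reduction}(1)]
Let $\phi=\iota\circ f$. For each $\sigma$ in \eqref{e-generators} we have $\phi^*\widehat\sigma=f^*d\sigma=d(f^*\sigma)=0$ in the sense of distributions, because $\sigma$ is exact or $f^*\sigma=0$. Hence for $\omega\in\Omega$ the bounded 1-form $\frac12\omega(\phi,d\phi)$ is closed on $B$. It is therefore the differential of a Lipschitz function $z^\Phi_\omega$, which we choose to depend linearly on $\omega$.

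The map $\Phi=(\phi,z^\Phi)$ is Lipschitz in coordinates and horizontal almost everywhere. By Fubini's theorem, it sends almost every segment in $B$ to a horizontal curve. By continuity it follows that $d_c(\Phi(x),\Phi(x'))\leq\Lip(\phi)|x-x'|$ on $\oB$.

Suppose $f|_{\partial B}$ is polynomial of degree $e$. Since $\Phi$ is Lipschitz for $d_c$, it sends every circle in $\partial B$ to a horizontal curve. So for each rotation field $Y_{ij}=x_i\partial_j-x_j\partial_i$ the function $Y_{ij}z^\Phi_\omega=\frac12\omega(\phi,Y_{ij}\phi)$ on $\partial B$ is a polynomial of degree at most $2de$. The same is then true of the spherical Laplacian $\sum_{i<j}Y_{ij}^2z^\Phi_\omega$. Expanding in spherical harmonics shows that $z^\Phi_\omega|_{\partial B}$ is a polynomial of degree at most $2de$.
\end{proof}

\subsection{Horizontal currents cannot leave $X$}

Let $T$ be a normal $k$-current in $\G$ such that $T$ and $\partial T$ are horizontal. By \eqref{e-contact} and Lemma~\ref{l-basic}(1),
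\begin{equation}\label{e-isotropic}
T\text{ annihilates }\widehat\sigma\text{ for every $\sigma$ in \eqref{e-generators}.}
\end{equation}

\begin{proposition}\label{p-veronese}
For each $l\in\{1,\dots,n\}$, the set $X$ is $dw_l$-saturated in $\G$.
\end{proposition}

\begin{proof}
List the nonconstant monomials of degree at most $d$ as $Q_1,Q_2,\dots$, in such a way that the exponent of $u_l$ never increases. Let $A_0=\G$ and $A_j=A_{j-1}\cap\{h_{Q_j}=0\}$. The last of these sets is $X$. By Lemma~\ref{l-basic}(3) and induction, it suffices to show that $T$ annihilates $dh_{Q_j}\wedge dw_l$ on $A_{j-1}$.

Let $P=u_lQ_j$. The form $\sum_id(\partial_iP\circ w)\wedge dw_i$ vanishes identically, since it is the pullback of $d(dP)$. Subtracting it from $\widehat{dP}$ and using \eqref{e-isotropic}, we see that $T$ annihilates
\begin{equation}\label{e-induction}
\sum_{i=1}^ndh_{\partial_iP}\wedge dw_i.
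\end{equation}
Let $e$ be the exponent of $u_l$ in $Q_j$. For $i\neq l$, the polynomial $\partial_iP=u_l\partial_iQ_j$ is either zero or a multiple of a monomial of the same degree as $Q_j$ in which $u_l$ has exponent $e+1$. Such a monomial precedes $Q_j$ in the list. Hence $h_{\partial_iP}=0$ on $A_{j-1}$, and $T$ annihilates $dh_{\partial_iP}$ there by Lemma~\ref{l-basic}(2). The remaining term of \eqref{e-induction} is $(e+1)\,dh_{Q_j}\wedge dw_l$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-reduction}(2)]
Since $k\geq2$, every compactly supported $(k-1)$-form on $\R^n$ is a sum of forms $du_l\wedge\psi$ with $\psi$ compactly supported. The map $w$ is Lipschitz, so Proposition~\ref{p-veronese} and (F1) give $\partial R=w_\#((\partial T)\res X)$. In particular $R$ is normal.

By Lemma~\ref{l-basic}(2), $T$ annihilates every $dh_P$ on $X$. Therefore, for $\sigma=\sum_is_i\,du_i$ as in \eqref{e-generators}, $T$ annihilates
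\[
\widehat\sigma-w^*d\sigma=\sum_idh_{s_i}\wedge dw_i
\]
on $X$. Together with \eqref{e-isotropic}, this shows that $R$ annihilates $d\beta$ and $d(u_l\beta)$ for $\beta\in\I$. Hence $R$ annihilates $du_l\wedge\beta=d(u_l\beta)-u_l\,d\beta$ for every $l$. Decomposing test forms as in the previous paragraph, we conclude that $R\res\beta=0$.
\end{proof}

We record a consequence for smooth graphs. Suppose $n\geq k$, and write $x=(w_1,\dots,w_k)$.

\begin{corollary}\label{c-smooth}
Let $B'\subset\R^k$ be an open ball. Let $\Psi$ be a $C^1_H$ map defined near $\overline{B'}$ with $x\circ\Psi=\mathrm{id}$. If $B'\cap\Psi^{-1}(X)$ has positive measure, then $w\circ\Psi$ is a solution of $\I$ on $B'$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t-reduction}(2) to $T=\Psi_\#\cur{B'}$. The current $x_\#(T\res X)=\cur{B'\cap\Psi^{-1}(X)}$ has no boundary in $B'$. By the constancy theorem, $\Psi^{-1}(X)$ has full measure in $B'$. Hence $R=(w\circ\Psi)_\#\cur{B'}$, and this current is tangent to $\I$. Testing $R\res\beta=0$ with $(k-1)$-forms in the first $k$ variables gives $(w\circ\Psi)^*\beta=0$.
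\end{proof}

\section{A Pfaffian System with Prescribed Irregular Solutions}\label{s-system}

In this section we construct one polynomial Pfaffian system and, for each normalized curve in $\F$, a Lipschitz solution with affine boundary values. We then show that every tangent current with the same boundary contains this solution.

\subsection{Storing a curve in eleven numbers}

For $a=(a_0,\dots,a_{10})\in\R^{11}$ and $\rho>0$, set
\[
P_m(\rho)=\sin\big(a_me^{1/\rho^2}\big),\qquad P_*=(P_1,\dots,P_{10}),\qquad P=(P_0,P_*).
\]
Given a constant $K$, define for $t\in[0,1]$ and $y\in\R^{10}$
\begin{equation}\label{e-F}
\begin{aligned}
F_a(\rho,t,y)=K\Big(\rho^2+e^{4/\rho^2}\sin^2(1/\rho)&+\big((1-\rho)t-P_0(\rho)\big)^2\Big)\\
&-\big|(1-\rho)y-P_*(\rho)\big|^2.
\end{aligned}
\end{equation}

\begin{lemma}\label{l-code}
There is a positive integer $K$ with the following property. For every 1-Lipschitz map $g\colon[0,1]\to\R^{10}$ with $|g|\leq1$, there is $a\in[0,1]^{11}$ such that
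\begin{enumerate}
\item $F_a(\rho,t,g(t))\geq\rho^2$ for all $\rho\in(0,1]$ and $t\in[0,1]$,
\item if $F_a(\rho,t,y)\geq0$ for all $\rho\in(0,1)$, then $y=g(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(t_j)_{j\geq1}$ be dense in $[0,1]$ and put $c_j=(t_j,g(t_j))\in[-1,1]^{11}$. Write $\rho_j=1/(j\pi)$ and $E_j=e^{(j\pi)^2}$. For each $m$, choose $\varepsilon_j\in[0,2\pi/E_j]$ inductively so that $\sin((\varepsilon_1+\dots+\varepsilon_j)E_j)$ equals the $m$th coordinate of $c_j$. Set $a_m=\sum_j\varepsilon_j$. Since $E_{j+1}/E_j=e^{(2j+1)\pi^2}$, we have $a_m\leq4\pi/E_1<1$ and $\sum_{i>j}\varepsilon_i\leq4\pi/E_{j+1}$. Hence
\begin{equation}\label{e-readout}
|P(\rho_j)-c_j|\leq4\pi\sqrt{11}\,e^{-(2j+1)\pi^2}\leq\rho_j.
\end{equation}

To prove (2), let $j\to\infty$ along a subsequence for which $t_j\to t$. Then $P(\rho_j)\to(t,g(t))$ and $\sin(1/\rho_j)=0$. Therefore $0\leq F_a(\rho_j,t,y)\to-|y-g(t)|^2$.

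To prove (1), write $\tau=1/\rho\geq1$. Suppose first that $|\sin\tau|\geq e^{-2\tau^2}$. The bracket in \eqref{e-F} is then at least $\rho^2+1$, while $|(1-\rho)g(t)-P_*|^2\leq(1+\sqrt{10})^2<18$. So any $K\geq18$ works in this case.

Otherwise there is an integer $j$ with $|\tau-j\pi|\leq\frac\pi2e^{-2\tau^2}<\frac14$. Then $j\geq1$ and $\rho_j\leq2\rho$. Below, $C$ and $C'$ are absolute constants. The mean value theorem gives
\[
\big|e^{\tau^2}-E_j\big|\leq\pi(\tau+1)\,e^{(\tau+1)^2-2\tau^2}\leq C\rho.
\]
Combining this with \eqref{e-readout} and enlarging $C$, we get $|P(\rho)-c_j|\leq C\rho$. Since $g$ is 1-Lipschitz and $|g|\leq1$,
\[
\big|(1-\rho)g(t)-P_*(\rho)\big|\leq\rho+|t-t_j|+C\rho\leq\big|(1-\rho)t-P_0(\rho)\big|+C'\rho.
\]
Squaring shows that (1) holds as soon as $K\geq\max\{18,\,2C'^2+1\}$.
\end{proof}

We fix this value of $K$ for the rest of the paper.

\subsection{The system and its solutions}

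\begin{construction}\label{c-system}
Let $n=k+47$ and give $\R^n$ the coordinates
\[
(x,q,\alpha,\xi,\zeta,s,b)\in\R^k\times\R\times\R^{11}\times\C\times\C^{11}\times\R^{10}\times\R.
\]
The components of $\alpha$ and $\zeta$ are numbered from $0$ to $10$, and $\zeta_*=(\zeta_1,\dots,\zeta_{10})$. Define the rational functions
\[
\rho=|x|^2,\qquad t=\frac{x_1^2}{\rho},\qquad y=(\lambda,\Lambda)=\frac{s}{\rho(1-\rho)}\in\R^5\times\R^5,
\]
\[
H=K\left(\rho^2+\frac{(\im\xi)^2}{\rho^4q^4}+\Big((1-\rho)t-\frac{\im\zeta_0}{q^2}\Big)^2\right)-\left|\frac s\rho-\frac{\im\zeta_*}{q^2}\right|^2.
\]
The first group of forms consists of the real and imaginary parts of
\begin{equation}\label{e-first}
\begin{gathered}
d\alpha_m,\qquad\rho^3\,dq-2q\,d\rho,\qquad\rho^2\,d\xi-(2\rho-\ii)\xi\,d\rho,\\
q^2\,d\zeta_m-(2q-\ii\alpha_m)\zeta_m\,dq,\qquad d(bH-q^5),
\end{gathered}
\end{equation}
for $0\leq m\leq10$. The second group consists of the three forms \eqref{e-cartan} in the functions $\lambda$, together with
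\begin{equation}\label{e-second}
d\Lambda_i-\lambda_i\,dt\qquad(1\leq i\leq5).
\end{equation}
Multiply the forms of the first group by a power of $\rho q$, and those of the second group by a power of $\rho(1-\rho)$, so that they become polynomial. Let $\I$ be the resulting Pfaffian system.
\end{construction}

A current tangent to $\I$ annihilates the first group on $\{x\neq0,\ q>0\}$ and the second group on $\{0<\rho<1\}$.

Now fix a normalized Lipschitz curve $\gamma\colon[0,1]\to\F$, and define
\[
g(t)=\Big(\gamma(t),\int_0^t\gamma\Big)\in\R^{10}.
\]
Then $g$ is 1-Lipschitz and $|g|\leq1$. Let $a$ be given by Lemma~\ref{l-code}. Define $L\subset\R^n$ by the conditions
\begin{equation}\label{e-leaf}
\begin{gathered}
x\neq0,\qquad q=e^{-1/\rho^2},\qquad\alpha=a,\qquad\xi=\rho^2e^{\ii/\rho},\\
\zeta_m=q^2e^{\ii a_m/q},\qquad bH=q^5,\qquad H>0.
\end{gathered}
\end{equation}
A point of $L$ is determined by its coordinates $x$ and $s$. Comparing with \eqref{e-F}, we see that
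\begin{equation}\label{e-HF}
H=F_a(\rho,t,y)\qquad\text{on }L\cap\{0<\rho<1\}.
\end{equation}

For $x\in\oB\setminus\{0\}$, let $f(x)$ be the point of $L$ with first coordinate $x$ and
\[
s=\rho(1-\rho)\,g(t).
\]
This point exists because Lemma~\ref{l-code}(1) gives $H=F_a(\rho,t,g(t))\geq\rho^2>0$ there. Let $f(0)$ be the point with $\alpha=a$ and all other coordinates zero.

\begin{proposition}\label{p-solution}
The map $f\colon\oB\to\R^n$ is a Lipschitz solution of $\I$. On $\partial B$ it has the form $f(x)=(x,c)$, where the constant $c\in\R^{47}$ depends only on $a$.
\end{proposition}

\begin{proof}
The coordinate $q$ is a smooth function of $x$. The map $r\mapsto r^2e^{\ii e/r}$ is Lipschitz on $[0,1]$ for each real $e$, so $\xi$ and $\zeta$ are Lipschitz. The coordinate $s$ is Lipschitz because $|\nabla t|\leq C|x|^{-1}$.

It remains to consider $b=q^5/F$, where $F(x)=F_a(\rho,t,g(t))$. This function is locally Lipschitz away from the origin. We have $F\geq\rho^2$, so $b\to0$ at the origin. Differentiating \eqref{e-F} gives $|\nabla F|\leq C\rho^{-3}q^{-4}$ almost everywhere, and also $|\nabla q|\leq C\rho^{-3}q$. Hence
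\[
|\nabla b|\leq C\big(q^5\rho^{-5}+q\rho^{-7}\big),
\]
which is bounded on $\oB$. Thus $f$ is Lipschitz.

Differentiating \eqref{e-leaf} shows that the forms \eqref{e-first} pull back to zero. Along $f$ we have $\lambda=\gamma(t)$ and $\Lambda=\int_0^t\gamma$. Since $t$ is a submersion outside a closed null set, the forms of the second group also pull back to zero almost everywhere.

Finally, on $\partial B$ we have $\rho=1$ and $s=0$. Then $H$ does not depend on $t$, and every coordinate other than $x$ is a constant determined by $a$.
\end{proof}

\subsection{Tangent currents contain the solution}

\begin{proposition}\label{p-forced}
Let $R$ be a normal $k$-current in $\R^n$ that is tangent to $\I$ and satisfies $\partial R=\partial f_\#\cur{B}$. Then $R\res f(\oB)=f_\#\cur{B}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the part of $R$ in $L$ covers the ball.}
Let $O=\{x\neq0,\ q>0,\ H>0\}$. The set $L$ is the common zero set in $O$ of the smooth functions
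\[
qe^{1/\rho^2}-1,\qquad\alpha_m-a_m,\qquad\xi\rho^{-2}e^{-\ii/\rho}-1,\qquad\zeta_mq^{-2}e^{-\ii\alpha_m/q}-1,\qquad bH-q^5.
\]
Their differentials are combinations of the forms \eqref{e-first} with smooth coefficients, so $R$ annihilates them on $O$. Set $R_L=R\res L$. Since $\partial R$ is supported in $L$, Lemma~\ref{l-basic}(3) with $\sigma=1$ gives $\partial R_L=\partial R$ in $O$.

The set $L$ is relatively closed in $\{x\neq0\}$. Indeed, a limit point with $x\neq0$ satisfies $q=e^{-1/\rho^2}>0$, $H\geq0$ and $bH=q^5$, and hence $H>0$. Both $\partial R_L$ and $\partial R$ vanish on the open set $\{x\neq0\}\setminus L$, so
\begin{equation}\label{e-RL}
\partial R_L=\partial R\qquad\text{in }\{x\neq0\}.
\end{equation}
By (F1), the current $x_\#R_L-\cur{B}$ has no boundary in $\R^k\setminus\{0\}$. This set is connected and has infinite measure, while the current has finite mass. The constancy theorem therefore gives
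\begin{equation}\label{e-degree}
x_\#R_L=\cur{B}\qquad\text{in }\R^k\setminus\{0\}.
\end{equation}

\emph{Step 2: $y$ is transported along radii.}
Let $\Theta=\{\theta\in\partial B:0<\theta_1^2<1\}$ and
\begin{equation}\label{e-D}
D=\{x\in B\setminus\{0\}:x/|x|\in\Theta\}.
\end{equation}
The open set $D$ has full measure in $B$. We identify it with $(0,1)\times\Theta$ using $\rho$ and $\theta=x/|x|$. Let $\eta$ be the pullback to $D$ of the volume form of the sphere. The function $t=\theta_1^2$ has no critical points on $\Theta$, so $\eta=dt\wedge\eta'$ for a smooth $(k-2)$-form $\eta'$.

On $\{x\in D\}$ the current $R$ has no boundary and annihilates \eqref{e-second}. Hence it annihilates $d\Lambda_i\wedge dt$ there. By Lemma~\ref{l-basic}(1) it also annihilates $d\lambda_i\wedge dt$. Therefore
\begin{equation}\label{e-radial}
R\text{ annihilates }dy_i\wedge\eta\text{ on }\{x\in D\}\qquad(1\leq i\leq10).
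\end{equation}

Define a signed Radon measure $\mu$ on $(0,1)\times\Theta\times\R^{10}$ by
\[
\int\varphi\,d\mu=R_L\big(\varphi(\rho,\theta,y)\,d\rho\wedge\eta\big).
\]
Let $\varphi$ be smooth with compact support. Viewed on $\R^n$, the form $\varphi\eta$ is bounded, has bounded differential, and is supported in $\{x\in D\}$. Since $\eta$ has top degree in the variable $\theta$,
\[
d(\varphi\eta)=\partial_\rho\varphi\,d\rho\wedge\eta+\sum_i\partial_{y_i}\varphi\,dy_i\wedge\eta.
\]
It follows from \eqref{e-RL}, (F1) and \eqref{e-radial} that $\int\partial_\rho\varphi\,d\mu=R_L(d(\varphi\eta))=0$. Thus $\mu$ is the product of Lebesgue measure on $(0,1)$ with a measure on $\Theta\times\R^{10}$. In particular, its support is a union of full segments $(0,1)\times\{(\theta,y)\}$.

\emph{Step 3: $y$ is determined.}
By \eqref{e-leaf} and \eqref{e-HF}, the support of $\mu$ lies in the closed set $\{F_a(\rho,\theta_1^2,y)\geq0\}$. By Step 2 and Lemma~\ref{l-code}(2), it therefore lies in $\{y=g(\theta_1^2)\}$. The points of $L$ with $x\in D$ and $y=g(t)$ are exactly the points of $f(D)$. Hence for $\varphi\in C_c(D)$,
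\[
R_L\big(\varphi\,d\rho\wedge\eta\big)=\int_{\{y=g(\theta_1^2)\}}\varphi\,d\mu=\big(R\res f(D)\big)\big(\varphi\,d\rho\wedge\eta\big).
\]
Since $d\rho\wedge\eta$ is a volume form on $D$, this and \eqref{e-degree} give $x_\#(R\res f(D))=\cur{D}$. By (F3) we get $R\res f(D)=f_\#\cur{D}$. The set $f(\oB\setminus D)$ is $\Hk$-null, so (F2) completes the proof.
\end{proof}

\section{A Purely $C^1_H$-Unrectifiable Area Minimizer}\label{s-final}

Let $\G$ be the group that Theorem~\ref{t-reduction} associates with the system $\I$ of Construction~\ref{c-system}. It depends only on $k$. We write $x\colon\G\to\R^k$ for the first $k$ components of $w$.

Fix a normalized Lipschitz curve $\gamma$. Let $f$ be the solution of Proposition~\ref{p-solution}, and let $\Phi=(\phi,z^\Phi)$ be its lift, so that $\phi=\iota\circ f$. Since $x$ is Lipschitz and $x\circ\Phi=\mathrm{id}$, the map $\Phi$ is a bi-Lipschitz embedding. Set
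\[
S=\Phi_\#\cur{B},\qquad Z=p^{-1}\big(\phi(\oB)\big)=X\cap w^{-1}\big(f(\oB)\big).
\]
The closed set $Z$ is the union of the translates of $\Phi(\oB)$ by elements of the second layer. The currents $S$ and $\partial S$ are horizontal. The map $p$ is injective on $\Phi(\oB)$ and isometric on horizontal planes, so $\M(p_\#S)=\M(S)$.

\begin{proposition}\label{p-minimal}
Every filling $T$ of $\partial S$ satisfies $\|T\|(Z)\geq\M(S)$. If $\M(T)\leq\M(S)$, then $T=S$.
\end{proposition}

\begin{proof}
The cycle $\partial S$ is supported in $X$. By Theorem~\ref{t-reduction}(2), the current $R=w_\#(T\res X)$ satisfies the hypotheses of Proposition~\ref{p-forced}. Hence
\[
w_\#(T\res Z)=R\res f(\oB)=f_\#\cur{B}.
\]
On $X$ we have $p=\iota\circ w$, and $T$ annihilates the differentials of the components of $p-\iota\circ w$ there, by Lemma~\ref{l-basic}(2). Therefore
\begin{equation}\label{e-projection}
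p_\#(T\res Z)=\phi_\#\cur{B}=p_\#S.
\end{equation}
Since $p$ is 1-Lipschitz, this gives $\|T\|(Z)\geq\M(p_\#S)=\M(S)$.

Now suppose $\M(T)\leq\M(S)$. Then $T=T\res Z$ and $\M(p_\#T)=\M(T)$. The inequality $\|p_\#T\|\leq p_\#\|T\|$ is thus an equality, so $p_\#\|T\|=\Hk\res\phi(B)$. In particular, $x_\#\|T\|$ is absolutely continuous and carried by $B$. Let $\tau$ be the unit $k$-vector field orienting $\phi(B)$. By \eqref{e-projection},
\[
\M(T)=\M(p_\#T)=\int\big\langle p_*\vec T,\,\tau\circ p\big\rangle\,d\|T\|.
\]
The Euclidean norm of $p_*\vec T$ is at most $1$, so $p_*\vec T=\tau\circ p$ almost everywhere. A horizontal $k$-vector is determined by its projection. Hence, at $\|T\|$-almost every point, $\vec T$ is the tangent $k$-vector of the translate of $\Phi(B)$ through that point.

Extend $z^\Phi$ to a Lipschitz map on $\R^k$, and let $z^\Phi_\varepsilon$ be its mollifications. Define
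\[
h=z-z^\Phi\circ x,\qquad h_\varepsilon=z-z^\Phi_\varepsilon\circ x.
\]
Then $h_\varepsilon\to h$ uniformly. On the plane spanned by $\vec T$ we have $dh_\varepsilon=(Dz^\Phi-Dz^\Phi_\varepsilon)\circ dx$. This is bounded and tends to zero $\|T\|$-almost everywhere, because $x_\#\|T\|$ is absolutely continuous. Let $\psi$ be a test form, and let $\varepsilon\to0$ in the identity $T(d(e^{-j|h_\varepsilon|^2}\psi))=\partial S(e^{-j|h_\varepsilon|^2}\psi)$. Since $h=0$ on the support of $\partial S$, we obtain
\[
T\big(e^{-j|h|^2}d\psi\big)=\partial S(\psi).
\]
We have $Z\cap\{h=0\}=\Phi(\oB)$, so letting $j\to\infty$ gives $\partial(T\res\Phi(\oB))=\partial S$. The constancy theorem then gives $x_\#(T\res\Phi(\oB))=\cur{B}$, and (F3) gives $T\res\Phi(\oB)=S$. Since $\M(T)\leq\M(S)$, we conclude that $T=S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-universal}]
By Proposition~\ref{p-solution}, $f$ is affine on $\partial B$. So Theorem~\ref{t-reduction}(1) shows that $\Phi|_{\partial B}$ is polynomial, with degree bounded in terms of $k$ only. It is a smooth embedding because $x\circ\Phi=\mathrm{id}$. This proves (1). Part (2) is Proposition~\ref{p-minimal}. For (3), let $\ell$ consist of the first five components of $s\circ w$.
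\end{proof}

\begin{remark}
Up to a translation in the second layer, $\Phi|_{\partial B}$ is determined by $f|_{\partial B}$. The boundaries in Theorem~\ref{t-universal} can therefore be taken from a family with the eleven real parameters $a_0,\dots,a_{10}$.
\end{remark}

We now specialize to the curve of Speight and Zimmerman.

\begin{proposition}\label{p-unrectifiable}
If $\gamma$ is a normalized curve with the property in Theorem~\ref{t-SZ}, then $Z$ is purely $C^1_H$ $k$-unrectifiable.
\end{proposition}

\begin{proof}
Let $\Gamma\colon U\to\G$ be $C^1_H$ and let $A=\Gamma^{-1}(Z)$. Suppose that $\Hk(\Gamma(A))>0$. By \eqref{e-area}, there is a density point $e_0$ of $A$ at which $D\Gamma$ is injective. On $A$ we have $p\circ\Gamma=\phi\circ x\circ\Gamma$. Taking difference quotients at $e_0$ within $A$, we obtain
\[
|D\Gamma(e_0)e|=|D(p\circ\Gamma)(e_0)e|\leq\Lip(\phi)\,|D(x\circ\Gamma)(e_0)e|\qquad\text{for all }e\in\R^k.
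\]
Thus $x\circ\Gamma$ is a $C^1$ diffeomorphism near $e_0$. Composing $\Gamma$ with its local inverse gives a $C^1_H$ map $\Psi$ with $x\circ\Psi=\mathrm{id}$, for which $E=\Psi^{-1}(Z)$ has positive measure. Note that $E\subset\oB$, and that $w\circ\Psi=f$ on $E$.

Choose a density point $x_0$ of $E$ in the set $D$ of \eqref{e-D}. Let $B'$ be a ball centered at $x_0$ whose closure lies in $D$ and in the domain of $\Psi$. Since $Z\subset X$, Corollary~\ref{c-smooth} shows that $w\circ\Psi$ is a solution of $\I$ on $B'$. Hence
\[
\widetilde\lambda=\lambda\circ w\circ\Psi\colon B'\to\F
\]
is a $C^1$ map that pulls back the forms \eqref{e-cartan} to zero. Moreover, $\widetilde\lambda=\gamma\circ t$ on $E\cap B'$.

Since $dt\neq0$ on $D$, there are smooth coordinates $(t,r)\in J\times W$ on a neighborhood of $x_0$ in $B'$, where $J\subset(0,1)$ is a compact interval and $W\subset\R^{k-1}$. By Fubini's theorem, there is some $r\in W$ for which
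\[
\{t\in J:\widetilde\lambda(t,r)=\gamma(t)\}
\]
has positive measure. But $t\mapsto\widetilde\lambda(t,r)$ is a horizontal $C^1$ curve in $\F$. This contradicts the choice of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}]
Take $\gamma$ as in Proposition~\ref{p-unrectifiable}. Parts (1) and (3) follow from Theorem~\ref{t-universal}. Part (2) follows from Proposition~\ref{p-unrectifiable}, since $\Phi(\oB)\subset Z$. The first assertion of (4) combines Propositions~\ref{p-minimal} and~\ref{p-unrectifiable}.

Finally, let $T$ be a filling of $\partial S$ and let $\Gamma\colon U\to\G$ be $C^1_H$. The set $Z\cap\Gamma(U)$ is $\Hk$-null for $d_c$, and hence also for the Riemannian metric. So $\|T\|(Z\cap\Gamma(U))=0$ by (F2). Since $\|T\|(Z)>0$, countably many such images cannot carry $T$.
\end{proof}

\end{document}
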